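\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\hg}{\widehat g}
\newcommand{\hp}{\widehat\phi}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Inverse problem for the Einstein-scalar field equations]
{The inverse problem for the Einstein-scalar field equations:
A short proof with three scalar waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

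\noindent{\bf Abstract:}
{\it We give a short proof of a theorem of Kurylev, Lassas and Uhlmann.
Under microlocal linearization stability, active measurements for the
Einstein-scalar field equations near a freely falling observer determine
the differentiable and conformal structure of a globally hyperbolic
spacetime in the diamond spanned by the observer. We let three scalar
waves interact. The principal symbol of their interaction is a non-zero
multiple of a sum of three squares. It follows that the measurements
determine, near the observer, the causal future of the intersection of
two light rays, whether or not the rays have passed conjugate or cut
points. The conformal diffeomorphism is then constructed directly. The
proof needs no genericity argument, no layer stripping, and no
reconstruction theorem for light observation sets.}

\tableofcontents

\section{Introduction and main results}

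An observer falls freely in a spacetime whose metric is coupled to scalar
fields. The observer can switch on weak sources close to its world line
and record the fields there. How much of the spacetime do these
experiments reveal? Kurylev, Lassas and Uhlmann \cite[Thm.\ 1.1]{KLU}
showed that they determine the conformal structure of the region that
signals can reach and return from. The purpose of this paper is to prove
that theorem in a simpler way. The tools we quote are standard facts on
causality, on the Cauchy problem, and on singularities of linear waves.
They are stated below as (G1)--(G4), (E1)--(E3) and (M1)--(M3).

\subsection{Notations}
Let $(M,\hg)$ be a smooth, time-oriented, globally hyperbolic Lorentzian
manifold of signature $(-,+,+,+)$. We write $x\le y$ and $x\ll y$ for the
causal and chronological relations, $J^\pm$ and $I^\pm$ for the
corresponding futures and pasts, $I(x,y)=I^+(x)\cap I^-(y)$, and
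$J(x,y)=J^+(x)\cap J^-(y)$. A subscript indicates a metric other than
$\hg$. The connection $\nabla$, the product $\langle\cdot,\cdot\rangle$
and the operator $\square=\hg^{pq}\nabla_p\nabla_q$ are those of $\hg$.
We put $\xi\odot\eta=\xi\otimes\eta+\eta\otimes\xi$. The trace reversal
$R_gA=A-\frac12(\tr_gA)g$ is an involution on symmetric $2$-tensors.

As in \cite{KLU}, fix a globally hyperbolic metric $\widetilde g$ with
wider light cones than $\hg$, and a smooth time function $t$ whose level
sets are space-like Cauchy surfaces of $\widetilde g$. The equations are
solved in $M_0=\{t<t_0\}$. All perturbed metrics $g$ lie in a fixed small
$C^8$-neighborhood of $\hg$, equal $\hg$ for $t<0$, and have narrower
cones than $\widetilde g$.

Fix a point $o\in\{t<0\}$ and a frame $E_0,\dots,E_3$ at $o$ with $E_0$
future pointing and time-like. Let $-1<s_0<s_-<s_+<1$. The observer is the
$g$-geodesic $\mu_g:[-1,1]\to M_0$ with $\dot\mu_g(s_0)=E_0$. We write
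$\mu=\mu_{\hg}$ and $p^\pm=\mu(s_\pm)$, and assume $t(p^-)=0$. Parallel
transport of the frame along $\mu_g$ gives the Fermi coordinates
\[
\Phi_g(s,a)=\exp^g_{\mu_g(s)}\big(a^1E_1(s)+a^2E_2(s)+a^3E_3(s)\big).
\]
The observation domain $U_g\subset M_0$ is the union of the $g$-geodesics
$[-1,1]\to M_0$ whose velocity at $s_0$ lies in a fixed small open
neighborhood of $E_0$ in $TM$. It is open, and it contains any given
compact subset of $U=U_{\hg}$ when $g$ is close to $\hg$. Sources are
placed in
\[
W_g=\bigcup_{s_-<s<s_+-r_1}I_g(\mu_g(s),\mu_g(s+r_1)).
\]
Here $r_1>0$ is so small that, for all the metrics $g$, the set $W_g$ is
relatively compact in $U_g$ and in the domain of the Fermi coordinates.

\subsection{Formulation of the inverse problem}

\subsubsection{Earlier work}
The use of non-linear interaction to solve hyperbolic inverse problems
originates in \cite{KLU,KLU2}. In \cite{KLU}, four gravitational waves
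create a point source. An asymptotic comparison of the many interaction
terms shows that this source is generically non-zero. The diamond is then
exhausted layer by layer to avoid caustics, and the proof ends with the
theorem of \cite{KLU2} on earliest light observation sets. Four waves and
light observation sets are also used by Kurylev, Lassas, Oksanen and
Uhlmann \cite{KLOU}, and by Uhlmann and Wang \cite{UW}, who in addition
recover the conformal factor. Lassas, Uhlmann and Wang \cite{LUW} take
matter waves, namely electromagnetic ones, as the incoming waves.

That three waves can create a new singularity goes back to Rauch and Reed
\cite{RR} and Melrose and Ritter \cite{MR}. Chen, Lassas, Oksanen and
Paternain \cite{CLOP} brought this into inverse problems. Feizmohammadi,
Lassas and Oksanen \cite{FLO} used it to recover the metric for scalar
equations. They encode the interactions in a three-to-one scattering
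relation, construct the earliest light observation sets from it, and
apply \cite{KLU2}. The same route is taken for the Euler equations in
\cite{UYZ}. The papers \cite{KLOU} and \cite{FLO} are the closest to the
present one. We have not found an earlier three-wave proof for the
Einstein equations.

\subsubsection{Einstein equations with sources}
Let $G^n=g^{pq}(\Gamma^n_{pq}-\widehat\Gamma^n_{pq})$, where $\Gamma$ and
$\widehat\Gamma$ are the Christoffel symbols of $g$ and $\hg$. The reduced
Ricci and Einstein tensors are
\[
\Ric_{\hg}(g)_{jk}=\Ric(g)_{jk}
-\tfrac12(g_{jn}\nabla_kG^n+g_{kn}\nabla_jG^n),\qquad
\Ein_{\hg}(g)=R_g\Ric_{\hg}(g).
\]
For scalar fields $\phi=(\phi_1,\dots,\phi_L)$, $L\ge1$, and a potential
$V\in C^\infty(\R^L)$, let
${\bf T}(g,\phi)=R_g(\sum_\ell d\phi_\ell\otimes d\phi_\ell)-V(\phi)g$.
The system with source $\F=(\F^1,\F^2)$ is
\begin{equation}\label{sys}
\begin{gathered}
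\Ein_{\hg}(g)={\bf T}(g,\phi)+\F^1,\qquad
\square_g\phi-\p V(\phi)=\F^2\quad\text{in }M_0,\\
(g,\phi)=(\hg,\hp)\quad\text{in }M_0\setminus J^+_g(p^-).
\end{gathered}
\end{equation}
The background $(\hg,\hp)$ is a smooth solution with $\F=0$. Physical
sources also obey the conservation law
\begin{equation}\label{cons}
\Div_g\big({\bf T}(g,\phi)+\F^1\big)=0.
\end{equation}

\subsubsection{The measurements}
Let $k_0\ge8$ and $\delta>0$. Consider the $C^{k_0+3}$ solutions
$(g,\phi,\F)$ of \eqref{sys}--\eqref{cons} such that $\supp\F$ is compact,
$J_g^+(\supp\F)\cap J_g^-(\supp\F)\subset W_g$, and the $C^{k_0}$-norms of
$\Phi_g^*\F$ and $\Phi_g^*g-\Phi_{\hg}^*\hg$ on
$\Phi_{\hg}^{-1}(W_{\hg})$ are less than $\delta$. The data set
$\D(\hg,\hp,\delta)$ consists of the equivalence classes of their
restrictions $(U_g,g,\phi,\F)$. Two restrictions are equivalent when a
diffeomorphism carries one to the other, together with the observer's
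initial frame.

\subsubsection{Linearization stability}
The following hypothesis of \cite{KLU} provides sources that obey
\eqref{cons}.

\medskip\noindent{\bf Assumption $\mu$-LS.}
{\it Let $Y\subset U$ be a space-like $2$-surface, let
$(x,\xi)\in N^*Y$ be light-like, let $\mathcal W$ be a conic neighborhood
of $(x,\xi)$, and let $B\subset U$ be a coordinate neighborhood of $x$ in
which $Y$ is linear. Let $e\in\R^L$, and let $c$ be a real symmetric
$2$-tensor at $x$ with $c(\xi^\sharp,\cdot)=0$. Then, for every
sufficiently negative integer order, there is a real classical conormal
distribution $f=(f^1,f^2)$ on $Y$ of that order such that:
\begin{itemize}
\item[(i)] $\WF(f)\subset\mathcal W\cup(-\mathcal W)$, and the principal
symbol of $f$ at $(x,\pm\xi)$ is $(c,e)$.
\item[(ii)] $f=\p_\e\F(\e)|_{\e=0}$ for a family of solutions
$(g(\e),\phi(\e),\F(\e))$, $0\le\e<\e_0$, of \eqref{sys}--\eqref{cons}.
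The family starts at $(\hg,\hp,0)$, is smooth in $\e$ with values in
$C^{k_0+5}$, and satisfies $\supp\F(\e)\subset B$.
\end{itemize}}

\subsection{Main result}
Objects that belong to a second spacetime carry a prime.

\begin{theorem}[{\cite[Thm.\ 1.1]{KLU}}]\label{main}
Let $(M,\hg,\hp)$ and $(M',\hg',\hp')$ be globally hyperbolic solutions of
\eqref{sys} with $\F=0$. Suppose that Assumption $\mu$-LS holds in the
observation domains $U$ and $U'$, and that
$\D(\hg,\hp,\delta)=\D(\hg',\hp',\delta)$ for some $\delta>0$. Then there
is a diffeomorphism
\[
\Psi:I_{\hg}(\mu(s_-),\mu(s_+))\to I_{\hg'}(\mu'(s_-),\mu'(s_+))
\]
such that $\Psi^*\hg'$ is conformal to $\hg$.
\end{theorem}

We have spelled out two conventions that are implicit in the statement in
\cite{KLU} and are used in its proof. First, equivalent measurements have
the same observer and initial frame. This is used there to continue wave
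coordinates from the unperturbed past (proof of Lemma 4.2, Step 1) and to
apply Theorem 2.5. In \cite{KLOU,UW} it is built in by recording the data
in Fermi coordinates. Second, the smoothness index in $\mu$-LS is at least
$k_0+5$ (the same proof, Step 2), so that the families belong to the data
set.

\medskip
{\bf Outline of the proof.} The measurements identify a tube $T$ around
the observer in the two spacetimes. Let $\gamma_1,\gamma_2$ be light rays
in $M$ that start near the observer at nearby, causally unrelated points.
Let $\gamma_1',\gamma_2'$ be the rays in $M'$ with the same initial
vectors. The central step is the identity
\begin{equation}\label{key}
T\cap J^+(\gamma_1\cap\gamma_2)=T\cap J^+(\gamma_1'\cap\gamma_2').
\end{equation}
To prove it, take the first common point $q$ of $\gamma_1$ and $\gamma_2$
and a point $y\in\p J^+(q)$. We send waves along $\gamma_1$, $\gamma_2$
and an auxiliary ray, arranged to be purely scalar and free of caustics at
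$q$. Only one type of term then contributes to the scalar part of their
interaction, and its symbol \eqref{amp} never vanishes (Sec.\ \ref{s3}).
The resulting scalar singularity at $y$ cannot be removed by a change of
coordinates, so the rays must also meet in $M'$ (Sec.\ \ref{s4}). The
identity \eqref{key} has no hypothesis on cut points, and therefore it
matches the points of the two diamonds all at once. The implicit function
theorem shows that this matching is smooth (Sec.\ \ref{s5}).

Several ingredients are borrowed. Higher order linearization with causally
unrelated conormal sources, and the determination of the wave gauge near
the sources, come from \cite{KLU}. Reaching a prescribed outgoing
direction with nearly parallel incoming rays is an idea of
\cite{CLOP,FLO}. Labeling a point by its observed future, the short-cut
arguments, and finding a conformal class from an open piece of the light
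cone follow \cite{KLU2}. The expression \eqref{amp} is known in physics as
the lowest order amplitude for gravitational scattering of massless scalar
particles, cf.\ \cite{DW}.

\section{Geometry of light rays near the observer}\label{s2}

From now on we assume the hypotheses of Theorem \ref{main}. We write $M$
for $M_0$, which is again globally hyperbolic, and $D=I(p^-,p^+)$. We use
the following facts; see \cite[Chs.\ 10, 14]{ON} and
\cite[Chs.\ 3, 9, 10]{BEE}.

\begin{itemize}
\item[(G1)] The relation $\le$ is closed and $\ll$ is open. The set
$I^+(q)$ is the interior of $J^+(q)$ and is dense in it. For compact $A$
and $B$, the set $J^+(A)\cap J^-(B)$ is compact. An inextendible causal
geodesic is a closed embedded curve and leaves every compact set.
\item[(G2)] (Short cut.) If a future pointing causal curve from $x$ to $y$
is not an unbroken light-like geodesic, up to parametrization, then
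$x\ll y$.
\item[(G3)] The points conjugate to a given point along a light-like
geodesic are isolated. The parameter of the first cut point is a positive,
lower semi-continuous function of the initial light-like vector.
\item[(G4)] Let $A$ and $B$ be compact. If $x\ll y$ for all
$(x,y)\in A\times B$, or if $x\not\le y$ for all $(x,y)\in A\times B$, then
the same holds for all perturbed metrics close enough to $\hg$.
\end{itemize}

A light-like vector $v\in T_qM$ is called {\it optimal} if, for some
$s>1$, the point $\exp_q(sv)$ is defined and is not chronologically related
to $q$. By (G3), optimal vectors form an open subset of the bundle of
light-like vectors.

\subsection{The common observation domain}
The only solution with $\F=0$ is the background. Hence there is a frame
preserving isometry $\iota:(U,\hg)\to(U',\hg')$ with $\iota^*\hp'=\hp$. We
identify $U$ and $U'$ by $\iota$, so that $\mu=\mu'$. Fix
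$s_1\in(s_+,1)$ and let
\[
T=\{\Phi_{\hg}(s,a);\ s_0<s<s_1,\ |a|<r\}.
\]
We take $r$ so small that $\overline T\subset U$ is an embedded tube, the
curves $\mu_a=\Phi_{\hg}(\cdot,a)$ are time-like, and their initial points
lie outside $J^+(p^-)$ in both spacetimes.

A {\it small diamond} is a set $O=I(\mu(\tau_-),\mu(\tau_+))$ with
$s_-<\tau_-<\tau_+<s_+$, $\tau_+-\tau_-<r_1$, and
$J(\mu(\tau_-),\mu(\tau_+))\subset T$. Each point of $\mu((s_-,s_+))$ lies
in one. In both spacetimes the causal curves joining the tips stay in
$W_{\hg}\subset U$. Thus $O$ is the same set in $M$ and $M'$, it is
causally convex in both, and the two causal relations agree on it.

\subsection{Pairs of rays}

\begin{definition}
A ray is a future inextendible light-like geodesic $\gamma$ in $M$ with an
initial point $\gamma(0)$ in a small diamond. The ray in $M'$ with the same
initial vector is denoted by $\gamma'$. Rays are independent if their
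initial points lie in one small diamond and no two of them are related by
$\le$.
\end{definition}

If two independent rays meet, then they have a first common point. It is
not an initial point, and the rays have different directions there.

\begin{lemma}\label{pairs}
Let $q\in D$. There are future pointing optimal vectors $v_1,v_2\in T_qM$
such that $\exp_q(v_1)$ and $\exp_q(v_2)$ are causally unrelated points of
one small diamond. The same holds for past pointing vectors. Moreover, $q$
is the first common point of two independent rays.
\end{lemma}

\begin{proof}
By time reversal it suffices to treat past pointing vectors. If
$q\notin\mu$, let $s$ be the largest number with $\mu(s)\le q$. Then
$s_-<s<s_+$ and $\mu(s)\not\ll q$. By (G2), $\mu(s)=\exp_q(v)$ with $v$
light-like. For $\lambda<1$ close to $1$, the vector $v_1=\lambda v$ is
optimal and $\exp_q(v_1)$ lies in a small diamond $O$. If $q\in\mu$, any
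short past pointing light-like $v_1$ has these two properties. Choose an
optimal $v_2$ near $v_1$, not parallel to it, with $\exp_q(v_2)\in O$. Put
$x_j=\exp_q(v_j)$.

Suppose that $x_1\le z$ for a point $z=\exp_q(\lambda v_2)$,
$0<\lambda\le1$. Start at $\exp_q(sv_1)$ with $s$ slightly larger than $1$,
follow the first geodesic to $x_1$, go on to $z$, and follow the second
geodesic to $q$. Since $v_1$ is optimal, this curve is an unbroken geodesic
by (G2). Then $v_2$ is parallel to $v_1$, a contradiction. The same holds
with the indexes exchanged. Hence $x_1$ and $x_2$ are causally unrelated,
and the segments from $x_1$ and $x_2$ to $q$ meet only at $q$.
\end{proof}

\section{Interaction of three waves in the wave gauge}\label{s3}

\subsection{Sources and linearized equations}\label{sources}
The system \eqref{sys} is a quasilinear wave system. We use the following
standard properties; see \cite{HKM}, \cite[Ch.\ VI, App.\ III]{CB} and
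\cite[Chs.\ 9, 14]{Ri}.

\begin{itemize}
\item[(E1)] Let $\F_\e$ be supported in a fixed compact subset of
$I^+(p^-)$ and depend smoothly on $\e\in[0,\e_0)^3$ in $C^{k_0+5}$, with
$\F_0=0$. For small $\e$, the system \eqref{sys} has a unique solution, and
this solution is $C^{k_0+3}$ jointly in $(\e,x)$.
\item[(E2)] Two solutions whose sources agree outside a compact set $S$
agree outside $J_g^+(S)$, where $g$ is either of the two metrics.
\item[(E3)] If \eqref{cons} holds too, then $G=0$. Equivalently, the
identity is a wave map from $(M,g)$ to $(M,\hg)$.
\end{itemize}

Let $B_1,B_2,B_3$ be pairwise causally unrelated compact subsets of a
small diamond $O=I(\mu(\tau_-),\mu(\tau_+))$, and let $B$ be their union.
Let $\F_j(\e_j)$ be a family given by $\mu$-LS, supported in $B_j$, with
derivative $f_j$ at $\e_j=0$. Let $(g_\e,\phi_\e)$ solve \eqref{sys} with
the source
\begin{equation}\label{source}
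\F_\e=\F_1(\e_1)+\F_2(\e_2)+\F_3(\e_3).
\end{equation}

\begin{lemma}\label{sum}
For small $\e$, the solution $(g_\e,\phi_\e)$ depends only on $\e_j$ in a
fixed neighborhood of $B_j$. It satisfies \eqref{cons} and defines an
element of $\D(\hg,\hp,\delta)$.
\end{lemma}

\begin{proof}
By (G4) and (E2), near $B_j$ the solution equals the one with source
$\F_j(\e_j)$, which satisfies \eqref{cons}. Outside $B$ the source vanishes
and $\Div_g{\bf T}=\sum_\ell(\square_g\phi_\ell-\p_\ell V)\,d\phi_\ell=0$.
By (G4), $B$ lies in the causally convex set
$I_{g_\e}(\mu_{g_\e}(\tau_-),\mu_{g_\e}(\tau_+))\subset W_{g_\e}$. The norm
conditions follow from (E1).
\end{proof}

Apply $R_g$ to the first equation in \eqref{sys}, and use $G=0$ in the
second. We find that solutions of \eqref{sys}--\eqref{cons} satisfy
\begin{equation}\label{red}
\begin{aligned}
g^{pq}\nabla_p\nabla_qg+2\sum_\ell d\phi_\ell\otimes d\phi_\ell
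&=Q(x,g)[\nabla g,\nabla g]+Q_0(x,g,\phi)-2R_g\F^1,\\
g^{pq}\nabla_p\nabla_q\phi&=\p V(\phi)+\F^2.
\end{aligned}
\end{equation}
Here $Q$ is a quadratic form, and $Q$ and $Q_0$ are smooth. Their exact
form plays no role. The linearization of \eqref{red} at the background is
\begin{equation}\label{P}
P(h,\chi)=\Big(\square h+2\sum_\ell d\hp_\ell\odot d\chi_\ell,\
\square\chi\Big)+\text{terms of order zero}.
\end{equation}
For $\emptyset\ne I\subset\{1,2,3\}$, let
$\p^I=\prod_{j\in I}\p_{\e_j}$ and
\[
u_I=(h_I,\chi_I)=\p^I(g_\e,\phi_\e)|_{\e=0},\qquad H_I=Pu_I.
\]
All $u_I$ vanish for $t<0$, and $H_j=(-2R_{\hg}f_j^1,f_j^2)$. For
$|I|\ge2$, Lemma \ref{sum} shows that $H_I=0$ near $B$. Outside $B$,
differentiating \eqref{red} shows that $H_I$ is a sum, with smooth
coefficients, of products
\begin{equation}\label{terms}
\nabla^{k_1}u_{I_1}\cdots\nabla^{k_n}u_{I_n},\qquad
I=I_1\sqcup\dots\sqcup I_n,\quad n\ge2,\quad k_1+\dots+k_n\le2.
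\end{equation}

\subsection{Singularities of linear waves}
Let $Z=\{z'=0\}$ in local coordinates $z=(z',z'')$, and let
$\zeta\in N^*Z\setminus0$. We say that $u$ is {\it conormal to $Z$ at
$\zeta$, of order $m$}, if
\[
\zeta\notin\WF\Big(u-\int \exp({\rm i}z'\cdot\theta)\,b(z,\theta)\,d\theta\Big)
\]
for a classical symbol $b$ of order $m$. Its principal symbol at $\zeta$ is
the value there of the part of $b$ of degree $m$. A {\it bicharacteristic}
is a curve $\rho(s)=(\gamma(s),\kappa\dot\gamma(s)^\flat)$, where $\gamma$
is a future pointing light-like geodesic and $\kappa\in\R\setminus0$. In
(M2) and (M3) we assume that $Pu=H$ and that $u=0$ for $t<0$.

\begin{itemize}
\item[(M1)] If $\WF(u)\cap(-\WF(v))=\emptyset$, then
$\WF(uv)\subset(\WF(u)\cup0)+(\WF(v)\cup0)$, where the sum is taken in each
fiber \cite[Thm.\ 8.2.10]{Ho}.

\item[(M2)] $\WF(u)$ is contained in the union of $\WF(H)$ and the forward
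bicharacteristics that start at light-like covectors of $\WF(H)$
\cite[Thm.\ 26.1.1]{Ho}. If $\zeta$ is not light-like and $H$ is conormal
at $\zeta$, then so is $u$. The order drops by $2$, and the principal
symbol is divided by $-\langle\zeta,\zeta\rangle$ \cite[Sec.\ 18.2]{Ho}.

\item[(M3)] Let $\rho(s)$, $s\le1$, be a past inextendible
bicharacteristic that meets $\WF(H)$ only at $\rho(0)$. Suppose that $H$ is
conormal at $\rho(0)$ to a space-like submanifold $Z$, with principal
symbol $(A_0,e)$. Then, microlocally near $\rho(1)$, $u$ is a classical
Lagrangian distribution on the flowout of the light-like part of $N^*Z$.
Its principal symbol at $\rho(1)$ is a non-zero scalar multiple of
$(A(1),e)$, where
\begin{equation}\label{transport}
\nabla_{\dot\gamma}A=-\sum_\ell e_\ell\,d\hp_\ell\odot\dot\gamma^\flat,
\qquad A(0)=A_0.
\end{equation}
\end{itemize}

Statement (M3) is the theorem of Melrose and Uhlmann \cite{MU}; see also
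\cite[Prop.\ 2.1]{GU}. Its transversality hypothesis holds because
$\dot\gamma$ is not tangent to $Z$. The results for scalar operators apply
to $P$, since along a bicharacteristic segment an elliptic operator of
order zero conjugates $P$ to a scalar operator \cite{De}. Equation
\eqref{transport} is the transport equation of \eqref{P} with the common
scalar factor removed. The component $e$ is constant because the second
component of \eqref{P} contains no derivative of $h$.

\subsection{Location of the singularities}
Let $\Gamma_j$ be the union of the forward bicharacteristics that start at
light-like covectors of $\WF(f_j)$. Let $K_j$ be its projection to $M$.
Both sets are closed, and $\Gamma_j=-\Gamma_j$ since $f_j$ is real. The
sets $K_j$ may have arbitrary caustics.

\begin{lemma}\label{wf}
(i) For $|I|\le2$ we have $\WF(u_I)\subset\sum_{j\in I}(\Gamma_j\cup0)$
outside $B$. In particular, these $u_I$ and $H_{123}$ are smooth outside
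$B\cup K_1\cup K_2\cup K_3$.

(ii) A light-like covector in $\WF(H_{123})$ belongs to some $\Gamma_j$ or
lies over $K_1\cap K_2\cap K_3$.
\end{lemma}

\begin{proof}
The sets $\Gamma_j$ are pairwise disjoint, since no light-like geodesic
meets two of the sets $B_j$. The sum of two non-parallel light-like
covectors is neither zero nor light-like. Hence the light-like elements of
$\Gamma_{ij}=(\Gamma_i\cup0)+(\Gamma_j\cup0)$ lie in
$\Gamma_i\cup\Gamma_j$.

By (M2), $\WF(u_j)\subset\Gamma_j$ outside $B$. By \eqref{terms} and (M1),
$\WF(H_{ij})\subset\Gamma_{ij}$, and then (M2) gives
$\WF(u_{ij})\subset\Gamma_{ij}$. This proves (i). For the remaining index
$k$ we have $\Gamma_{ij}\cap(-\Gamma_k)=\emptyset$. So (M1) applies again
and gives $\WF(H_{123})\subset\sum_{j=1}^3(\Gamma_j\cup0)$. A light-like
element of this sum has either one or three non-zero summands. This proves
(ii).
\end{proof}

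We say that $f_j$ is {\it concentrated near} a ray $\gamma$ if $B_j$ lies in
a small neighborhood of $\gamma(0)$ and $\WF(f_j)$ lies in a small conic
neighborhood of $\pm\dot\gamma(0)^\flat$. Given $y\in M$, the ray $\gamma$
is outside $J^-(y)$ at some parameter value. Nearby rays are then outside
at the same value, and they never return. Consequently,
\begin{equation}\label{thin}
\begin{gathered}
K_j\cap J^-(y)\text{ lies in any prescribed neighborhood of }
\gamma\cap J^-(y)\\
\text{when $f_j$ is sufficiently concentrated near $\gamma$.}
\end{gathered}
\end{equation}

\subsection{The principal symbol of the interaction}
Let $z^1,\dots,z^4$ be coordinates centered at a point $q$. For
$I\subset\{1,2,3\}$ put
\[
\xi_j=dz^j|_q,\qquad \xi_I=\sum_{j\in I}\xi_j,\qquad
Z_I=\{z^j=0\text{ for }j\in I\}.
\]
We say that $u$ has {\it type} $(I,m)$ if
$\WF(u)\cap T_q^*M\subset N_q^*Z_I$ and $u$ is conormal to $Z_I$ at
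$\xi_I$, of order $m$. We denote its principal symbol at $\xi_I$ by
$\sigma(u)$. Then $\nabla u$ has type $(I,m+1)$ and symbol
${\rm i}\,\xi_I\otimes\sigma(u)$.

\begin{lemma}\label{product}
Let $u$ and $v$ have types $(I,m)$ and $(J,n)$, with $I\cap J=\emptyset$.
Then $uv$ has type $(I\cup J,m+n)$, and $\sigma(uv)=\sigma(u)\sigma(v)$.
\end{lemma}

\begin{proof}
We have $N_q^*Z_{I\cup J}=N^*_qZ_I\oplus N_q^*Z_J$. Thus (M1) applies near
$q$ and gives the condition on $\WF(uv)$. Let $u^0$ and $v^0$ be the
oscillatory integrals that represent $u$ at $\xi_I$ and $v$ at $\xi_J$,
with amplitudes $b(z,\theta)$ and $\widetilde b(z,\widetilde\theta)$. The
only decomposition of $\xi_{I\cup J}$ in the direct sum is $\xi_I+\xi_J$.
Hence (M1) shows that
\[
uv-u^0v^0=(u-u^0)v+u^0(v-v^0)
\]
is microlocally smooth at $\xi_{I\cup J}$. The product $u^0v^0$ is an
oscillatory integral in $(\theta,\widetilde\theta)$ with amplitude
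$b\widetilde b$. In a conic neighborhood of $(1,\dots,1)$ this amplitude is
a classical symbol of order $m+n$. The rest of the integral is microlocally
smooth at $\xi_{I\cup J}$.
\end{proof}

\begin{proposition}\label{interaction}
Let $q$ be the first common point of independent rays $\gamma_1,\gamma_2$,
and let $y\in\p J^+(q)\setminus(\gamma_1\cup\gamma_2)$. There is a source
\eqref{source} such that, at some covector over $y$, the wave $u_{123}$ is
a Lagrangian distribution whose principal symbol has a non-zero scalar
field component. We can take $f_1$ and $f_3$ arbitrarily concentrated near
$\gamma_1$, and $f_2$ arbitrarily concentrated near $\gamma_2$.
\end{proposition}

\begin{proof}
{\bf Step 1. The third ray.} By (G2) there is a light-like geodesic
$\beta(s)$, $s\le1$, with $\beta(0)=q$ and $\beta(1)=y$. We take it to be
past inextendible. No point $z$ that comes after $q$ on $\gamma_1$
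satisfies $z\le y$. Indeed, a causal curve from $q$ along $\gamma_1$ to $z$
and on to $y$ is not an unbroken geodesic, as $y\notin\gamma_1$, and it
would give $q\ll y$. Therefore
\begin{equation}\label{once}
\beta\cap\gamma_1\cap\gamma_2=\{q\}.
\end{equation}

The directions of $\gamma_1$, $\gamma_2$ and $\beta$ at $q$ are distinct.
Any three distinct light-like directions are linearly independent, because
a plane contains at most two. So these directions span a Lorentzian
$3$-space, whose light-like directions form a circle. Choose a fourth
direction on this circle, close to that of $\gamma_1$, and follow its
geodesic from $q$ to the past. It passes close to $\gamma_1(0)$ and meets
$\gamma_1$ only at isolated points. Hence the two geodesics cross some
level set of $t$, slightly later than $\gamma_1(0)$, at distinct points
$x_3$ and $x_1$. Let the ray $\gamma_3$ start at $x_3$, shorten $\gamma_1$
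so that it starts at $x_1$, and put $x_2=\gamma_2(0)$. The three rays are
independent, since level sets of $t$ are acausal and $\le$ is closed.
Moreover,
\[
\dot\beta(0)^\flat=\xi_1+\xi_2+\xi_3,
\]
where $\xi_j$ is a non-zero multiple of $\dot\gamma_j^\flat$ at $q$.

\smallskip
{\bf Step 2. The sources.} By (G3), there is a point on the past extension
of $\gamma_j$ that is conjugate neither to $x_j$ nor to $q$. Consider the
generators of its light cone that are close to $\gamma_j$. They form a
smooth light-like hypersurface near $x_j$, and another one, $Z_j$, near
$q$. The first one meets $\{t=t(x_j)\}$ in a space-like $2$-surface $Y_j$.
Choose coordinates at $q$ with $Z_j=\{z^j=0\}$ and $dz^j|_q=\xi_j$.

Let $e=(1,0,\dots,0)\in\R^L$. Let $w$ be the covector field along
$\gamma_j$ with $\nabla_{\dot\gamma_j}w=-d\hp_1$ and $w=0$ at $q$. Then
$A=w\odot\dot\gamma_j^\flat$ solves the differential equation in
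\eqref{transport} and vanishes at $q$. Since $\dot\gamma_j$ is light-like,
\[
(R_{\hg}A)(\dot\gamma_j,\cdot)
=w(\dot\gamma_j)\dot\gamma_j^\flat-w(\dot\gamma_j)\dot\gamma_j^\flat=0.
\]
Thus $\mu$-LS gives a source $f_j$, conormal to $Y_j$ and arbitrarily
concentrated near $\gamma_j$, with principal symbol
$(-\frac12R_{\hg}A,e)$ at $(x_j,\pm\dot\gamma_j^\flat)$. The principal
symbol of $H_j$ there is $(A,e)$.

If the sources are sufficiently concentrated, then $q,y\notin B$ and
\begin{equation}\label{clean}
y\notin K_j,\qquad \Gamma_j\subset N^*Z_j\text{ near }q,\qquad
\beta\cap K_1\cap K_2=\{q\}.
\end{equation}
The first property follows from \eqref{thin}. The second holds in a fixed
neighborhood of $q$, because $\Gamma_j$ consists of lifts of generators of
the cone. For the third, \eqref{thin} and \eqref{once} confine
$\beta\cap K_1\cap K_2$ to an arbitrarily small neighborhood of $q$, and
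$\beta$ is transversal to $Z_1$ at $q$.

The geodesic extending $\gamma_j$ meets $Y_j$ only once. By (M3), Lemma
\ref{wf} and \eqref{clean}, $u_j$ has type $(\{j\},m_j)$ for some $m_j$,
and
\begin{equation}\label{first}
\sigma(h_j)=0,\qquad\sigma(\chi_j)=\alpha_je,\qquad\alpha_j\ne0.
\end{equation}

\smallskip
{\bf Step 3. The symbols at $q$.} Let
$\omega_{ij}=\langle\xi_i,\xi_j\rangle$. For $i\ne j$ this is a non-zero
real number, since $\xi_i$ and $\xi_j$ are light-like and not parallel. We
apply Lemma \ref{product} to the products \eqref{terms}. A product with
fewer than two derivatives does not contribute to the principal symbol. By
\eqref{first}, neither does a product that contains some $h_j$ or a
derivative of it.

By \eqref{red}, the only remaining term of $H_{ij}$ is
$(-2\sum_\ell d\chi_{i,\ell}\odot d\chi_{j,\ell},\,0)$. So $H_{ij}$ has
type $(\{i,j\},m_i+m_j+2)$ and symbol
$(2\alpha_i\alpha_j\,\xi_i\odot\xi_j,\,0)$. We have
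$\langle\xi_i+\xi_j,\xi_i+\xi_j\rangle=2\omega_{ij}\ne0$. By (M2) and Lemma
\ref{wf}(i), $u_{ij}$ has type $(\{i,j\},m_i+m_j)$, and
\[
\sigma(h_{ij})=-\alpha_i\alpha_j\,\frac{\xi_i\odot\xi_j}{\omega_{ij}}.
\]

It follows that $H_{123}$ has type $(\{1,2,3\},m_1+m_2+m_3+2)$. Up to
products of $h_i$ and $h_j$, we have
$\p_{\e_i}\p_{\e_j}g_\e^{pq}|_{\e=0}=-h_{ij}^{pq}$. By the second equation
in \eqref{red}, the only remaining terms in the scalar field component of
$H_{123}$ are therefore
\[
h_{12}^{pq}\nabla_p\nabla_q\chi_3+h_{13}^{pq}\nabla_p\nabla_q\chi_2
+h_{23}^{pq}\nabla_p\nabla_q\chi_1.
\]
The symbol of this sum is $2\alpha_1\alpha_2\alpha_3\,e$ times
\begin{equation}\label{amp}
\frac{\omega_{13}\omega_{23}}{\omega_{12}}
+\frac{\omega_{12}\omega_{23}}{\omega_{13}}
+\frac{\omega_{12}\omega_{13}}{\omega_{23}}
=\omega_{12}\omega_{13}\omega_{23}
\Big(\frac1{\omega_{12}^2}+\frac1{\omega_{13}^2}+\frac1{\omega_{23}^2}\Big)
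\ne0.
\end{equation}

\smallskip
{\bf Step 4. Propagation to $y$.} Let $\rho=(\beta,\dot\beta^\flat)$. This
bicharacteristic meets no $\Gamma_j$, since otherwise $y\in K_j$. By Lemma
\ref{wf}(ii) and \eqref{clean}, it meets $\WF(H_{123})$ only at
$\rho(0)=\xi_1+\xi_2+\xi_3$. The curve $Z_{123}$ is space-like near $q$,
because its conormal space at $q$ is Lorentzian. The claim now follows from
(M3) and \eqref{amp}.
\end{proof}

\section{Comparison of the observations in Fermi coordinates}\label{s4}

The wave gauges of $M$ and $M'$ need not agree on all of $U$. We first show
that they agree where the source is supported.

\begin{lemma}\label{same}
Let $(g'_\e,\phi'_\e)$ solve \eqref{sys} on $M'$ with the same source
\eqref{source}. For small $\e$ it satisfies \eqref{cons}. Near any
$y\in T$ there are local diffeomorphisms $\psi_\e$, of class $C^{k_0}$
jointly in $(\e,x)$, such that $\psi_0$ is the identity and
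\begin{equation}\label{iso}
g_\e=\psi_\e^*g'_\e,\qquad\phi_\e=\phi'_\e\circ\psi_\e.
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\e$ and write $g=g_\e$, $S=\supp\F_\e$, and
$\Omega=I_g(\mu_g(\tau_-),\mu_g(\tau_+))$. By (G4), the connected set
$\Omega$ contains $B$ and misses $\p T$. Thus $S\subset\Omega\subset T$. By
Lemma \ref{sum} and the equality of the data, there are a solution
$(g',\phi',\F')$ of \eqref{sys}--\eqref{cons} on $M'$ and a frame
preserving diffeomorphism $\psi:U_g\to U'_{g'}$ that carries
$(g,\phi_\e,\F_\e)$ to $(g',\phi',\F')$. We claim that $\psi=\iota$ on
$\Omega$.

We have $\psi\circ\mu_g=\mu'_{g'}$. The diamond $\Omega$ lies in $U_g$, and
the corresponding diamond $\Omega'$ of $g'$ lies in $U'_{g'}$. Both are
causally convex. Hence $\psi$ maps $\Omega$ onto $\Omega'$, and
$\Omega\setminus J_g^+(S)$ onto $\Omega'\setminus J^+_{g'}(\supp\F')$. Let
\[
C=\mu_g([s_0,\tau_-])\cup\big(\Omega\setminus J^+_g(S)\big).
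\]
This set is connected, because a time-like curve from $\mu_g(\tau_-)$ to a
point of $\Omega\setminus J_g^+(S)$ stays in $C$. By (E2), $g=\hg$ near $C$
and $g'=\hg'$ near $\psi(C)$. In particular $\mu_g=\mu$ on $[s_0,\tau_-]$,
so $C\subset U$. Near $C$, both $\psi$ and $\iota$ are isometries from
$\hg$ to $\hg'$, and they have the same value and differential at $o$. Hence
they agree on $C$.

By (E3), applied in $M$ and in $M'$, both $\iota$ and $\psi$ are wave maps
from $(\Omega,g)$ to $(M',\hg')$. The diamond $\Omega$ is globally
hyperbolic and $S$ is compact. So $C$ contains a neighborhood of a Cauchy
surface of $\Omega$. Uniqueness in the Cauchy problem for wave maps
\cite[App.\ III]{CB} proves the claim.

Thus $\F'=\F_\e$, and $(g',\phi')=(g'_\e,\phi'_\e)$ by (E2). Finally, a
frame preserving isometry preserves Fermi coordinates. So near $y$ the map
$\psi$ equals $\psi_\e=\Phi'_{g'_\e}\circ\Phi_{g_\e}^{-1}$, which has the
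stated regularity by (E1).
\end{proof}

The sets $B_j$ are causally unrelated in $M'$ too. So
\eqref{red}--\eqref{terms}, Lemma \ref{wf} and \eqref{thin} hold for the
corresponding objects $u'_I$, $H_I'$, $\Gamma_j'$ and $K'_j$ on $M'$. The
next lemma shows that a change of coordinates cannot hide a leading order
singularity of the scalar fields.

\begin{lemma}\label{gauge}
Suppose that, near $y\in T$, the waves $u_I$ with $|I|\le2$ and all the
waves $u'_I$ are smooth. Then $\chi_{123}-\Lambda h_{123}$ is smooth near
$y$ for a pseudodifferential operator $\Lambda$ of order $-1$.
\end{lemma}

\begin{proof}
In coordinates near $y$, let $X_I=\p^I\psi_\e|_{\e=0}$. Differentiating
\eqref{iso} gives
\[
h_I=\mathcal L_{X_I}\hg+\cdots,\qquad \chi_I=d\hp(X_I)+\cdots.
\]
The omitted terms are polynomials, with smooth coefficients, in $u'_J$ for
$J\subset I$, in $X_J$ for $J\subsetneq I$, and in their derivatives. The
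operator $X\mapsto\mathcal L_X\hg$ has the injective symbol
$X\mapsto{\rm i}\,\xi\odot X^\flat$. Hence it has a left parametrix
$\Lambda_0$ of order $-1$. By induction on $|I|$, the fields $X_I$ with
$|I|\le2$ are smooth near $y$. The omitted terms are then smooth for
$I=\{1,2,3\}$. Modulo smooth functions, we obtain
$X_{123}=\Lambda_0h_{123}$ and $\chi_{123}=d\hp(\Lambda_0h_{123})$.
\end{proof}

\begin{proposition}\label{futures}
The identity \eqref{key} holds for all independent rays
$\gamma_1,\gamma_2$.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove the inclusion ``$\subset$''. We may assume
that the rays meet. Let $q$ be their first common point, so that
$J^+(\gamma_1\cap\gamma_2)=J^+(q)$. The set
$J'=J^+(\gamma_1'\cap\gamma_2')\subset M'$ is either empty or the causal
future of a point, and hence it is closed.

Let $y\in T\cap\p J^+(q)$ lie on none of the rays
$\gamma_1,\gamma_2,\gamma_1',\gamma_2'$. Suppose that $y\notin J'$. Take
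the source of Proposition \ref{interaction}. By \eqref{thin}, we can make
it so concentrated that
\[
y\notin B\cup\bigcup_{j=1}^3(K_j\cup K_j'),\qquad
K_1'\cap K_2'\cap J^-_{\hg'}(y)=\emptyset.
\]
By Lemma \ref{wf}(i), the waves $u_I$ and $u'_I$ with $|I|\le2$, and also
$H'_{123}$, are smooth near $y$. By Lemma \ref{wf}(ii), no forward
bicharacteristic from $\WF(H'_{123})$ passes over $y$. So $u'_{123}$ is
smooth near $y$ by (M2). Lemma \ref{gauge} now shows that $\chi_{123}$ has
lower order than $u_{123}$ at the covector of Proposition
\ref{interaction}. Then the scalar field component of the principal symbol
vanishes, a contradiction. Hence $y\in J'$.

The projection of the four rays to the Fermi variable $a\in\R^3$ has
measure zero. So almost every curve $\mu_a$ avoids them. Such a curve starts
outside $J^+(q)$. If it enters $J^+(q)$, it does so at a point $y$ as above,
and from then on it lies in $J'$. Thus $J'$ contains a dense subset of
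$T\cap I^+(q)$. Since $J'$ is closed, it contains $T\cap J^+(q)$.
\end{proof}

\section{Determination of the conformal structure}\label{s5}

We say that $q\in D$ and $q'\in D'$ {\it match} if
$T\cap J^+(q)=T\cap J^+(q')$. By (G1), the sets $I^+(q)$ and $I^+(q')$ then
also agree in $T$.

Every $q\in D$ has a match. Indeed, by Lemma \ref{pairs}, $q$ is the first
common point of independent rays $\gamma_1,\gamma_2$. Since
$p^+\in T\cap I^+(q)$, Proposition \ref{futures} shows that $\gamma_1'$ and
$\gamma_2'$ meet. Their first common point $q'$ has the same future in $T$
as $q$, and $p^-\ll\gamma_1'(0)\le q'\ll p^+$. Thus $q'\in D'$.

Let $v\in T_qM$ be a future pointing optimal vector with $\exp_q(v)\in T$,
and let $\beta_v(s)=\exp_q(sv)$. We denote by $\beta'_v$ the maximal
geodesic of $M'$ that agrees with $\beta_v$ for $s$ near $1$.

\begin{lemma}\label{locate}
Suppose that $q$ and $q'$ match.

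(i) For every $v$ as above, $q'=\beta_v'(s)$ with some $s<1$.

(ii) Let $v_1,v_2$ be future pointing vectors as in Lemma \ref{pairs}, and
let $y_j=\exp_q(v_j)$. Then $q'$ is the only point $z\in M'$ such that
\begin{equation}\label{meet}
z=\beta'_{v_1}(\lambda_1)=\beta'_{v_2}(\lambda_2)
\text{ with }\lambda_1,\lambda_2\le1,\qquad z\not\ll y_1.
\end{equation}
\end{lemma}

\begin{proof}
(i) For small $\eta>0$, the segment $\beta_v([1-\eta,1+\eta])$ lies in
$T\cap\p J^+(q)=T\cap\p J^+(q')$. Take a causal curve in $M'$ from $q'$ to
$\beta_v(1-\eta)$ and continue it along this segment. By (G2) the result is
an unbroken geodesic. So it is a part of $\beta_v'$.

(ii) By (i), $q'$ satisfies \eqref{meet}. Suppose that two distinct points
$z\le\widetilde z$ do. Follow $\beta'_{v_2}$ from $z$ to $\widetilde z$, and
then $\beta'_{v_1}$ to $y_1$. By (G2) this curve is an unbroken geodesic, so
$y_1$ lies on $\beta'_{v_2}$. This is impossible, since $y_1$ and $y_2$ are
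causally unrelated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{locate}(ii), each $q\in D$ has exactly one match
$\Psi(q)\in D'$. The same holds with $M$ and $M'$ exchanged. Hence
$\Psi:D\to D'$ is a bijection.

\smallskip
{\bf Step 1. $\Psi$ is a diffeomorphism.} Fix $q_0\in D$. Extend the future
pointing vectors of Lemma \ref{pairs} to smooth light-like vector fields
$v_1(q),v_2(q)$. They keep the properties stated in that lemma for $q$ near
$q_0$. The geodesics $\beta_j'(q,\cdot)=\beta'_{v_j(q)}$ depend smoothly on
$q$, and by Lemma \ref{locate},
\begin{equation}\label{implicit}
\Psi(q)=\beta_1'(q,\lambda_1(q))=\beta_2'(q,\lambda_2(q)),\qquad
\lambda_j(q)<1.
\end{equation}
By (G1), there are $\lambda_j^-<1$ with
$\beta'_j(q_0,\lambda_j^-)\notin J^+(p^-)$. The same holds for $q$ near
$q_0$, so $\lambda_j^-<\lambda_j(q)<1$. As $\ll$ is open, every limit point
of $(\lambda_1(q),\lambda_2(q))$ for $q\to q_0$ solves \eqref{meet} at
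$q_0$. By Lemma \ref{locate}(ii), it equals
$(\lambda_1(q_0),\lambda_2(q_0))$. Thus the $\lambda_j$ are continuous at
$q_0$.

The geodesics $\beta_1'(q_0,\cdot)$ and $\beta_2'(q_0,\cdot)$ contain the
causally unrelated points $y_1$ and $y_2$. So their velocities at
$\Psi(q_0)$ are linearly independent. In a chart at $\Psi(q_0)$, the map
\[
(\lambda_1,\lambda_2)\mapsto\beta_1'(q,\lambda_1)-\beta_2'(q,\lambda_2)
\]
therefore has rank two. The implicit function theorem, applied to two of
its components, shows that the $\lambda_j$ are smooth near $q_0$. By
\eqref{implicit}, $\Psi$ is smooth. By symmetry, so is $\Psi^{-1}$.

\smallskip
{\bf Step 2. $\Psi$ is conformal.} Let $q\in D$, and let $v\in T_qM$ be
future pointing and optimal with $\exp_q(v)\in T$. For small $s\ge0$, the
vector $(1-s)\dot\beta_v(s)$ has the same properties at $\beta_v(s)\in D$.
By Lemma \ref{locate}(i), $\Psi(\beta_v(s))$ lies on $\beta'_v$. Hence
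$d\Psi(v)$ is light-like.

These vectors $v$ form a non-empty open subset of the light cone of $\hg$
at $q$. The quadratic form $\Psi^*\hg'$ vanishes on this subset, and by
analyticity it vanishes on the whole cone. Therefore it is a multiple of
$\hg$ at $q$. The factor is positive, because both forms have signature
$(-,+,+,+)$.
\end{proof}

\end{document}
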